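\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\orb}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Topology and Fourier--Mukai partners of surfaces}
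\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{elliptic surfaces, Fourier--Mukai partners, fundamental groups, Galois conjugation.}
\subjclass[2020]{Primary 14F08; Secondary 14J27, 14F35}

\begin{abstract}
We determine, for every smooth complex projective surface, which of its Fourier--Mukai partners are homeomorphic, diffeomorphic or deformation equivalent to it. As a first application, we show that the fundamental group is not a derived invariant of surfaces: there are arbitrarily large collections of derived equivalent surfaces with pairwise non-isomorphic fundamental groups. As a second application, we show that every Fourier--Mukai partner of a surface is deformation equivalent to one of its Galois conjugates. In particular, the \'etale fundamental group is a derived invariant of surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Two smooth complex projective varieties are Fourier--Mukai partners if their bounded derived categories of coherent sheaves are equivalent. A basic problem is to decide how much of the topology of a variety is shared by its partners.

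Popa--Schnell \cite{PS} proved that partners have the same first Betti number, and the same Hodge numbers in dimension at most three. Finer invariants behave less well. The partners constructed by Borisov--C\u{a}ld\u{a}raru \cite{BC} are Calabi--Yau threefolds with different cubic intersection forms, and Addington \cite{Add} showed that the torsion in the third cohomology group of a threefold is not a derived invariant. The question whether the fundamental group is a derived invariant (see \cite{HN}) was answered negatively by Schnell \cite{Sch}, again with Calabi--Yau threefolds.

A curve has no partner other than itself, so these examples leave open the case of surfaces. The partners of a surface were listed by Bridgeland--Maciocia \cite{BM} and Kawamata \cite{Kaw}. Non-trivial ones occur only for K3 surfaces, abelian surfaces and elliptic surfaces, and in the elliptic case they are the moduli spaces of sheaves on fibres studied by Bridgeland \cite{Bri}. In the familiar examples all partners are deformation equivalent. To our knowledge it has not been decided whether derived equivalent surfaces are always homeomorphic, or even whether they have the same fundamental group.

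\subsection{Overview of results}

Both questions have a negative answer, and we describe exactly when the topology changes. By Theorem \ref{thm-main}, all partners of a surface $X$ are deformation equivalent to $X$, unless $X$ is minimal with Kodaira dimension one and Euler number zero. In the remaining case we attach to $X$ a finite list of rational vectors, its Seifert symbol. Passing to a partner multiplies the symbol by an integer, and Theorem \ref{thm-main} turns this into necessary and sufficient conditions for two partners to have the same fundamental group, homeomorphism type, diffeomorphism type or deformation type.

When the elliptic fibration has trivial monodromy, the conditions reduce to a congruence (Theorem \ref{thm-det}). For example, let $\ell\geq 7$ be a prime congruent to $3$ modulo $4$, let $D$ be the Fermat curve of degree $\ell$, and let $E$ be an elliptic curve. We show in Corollary \ref{coro-fermat} that the surface
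\[
 (D\times E)/(\ZZ/\ell)^2,
\]
where the group acts on $E$ by translations, has $(\ell-1)/2$ partners with pairwise non-isomorphic fundamental groups. Corollary \ref{coro-diffeo} gives partners that are diffeomorphic but not deformation equivalent.

Finally, Theorem \ref{thm-galois} states that every partner of every surface $X$ is deformation equivalent to a conjugate $X^\sigma$, for some $\sigma\in\Aut(\CC)$. Thus, in dimension two, a derived equivalence can change the topology only in ways that Galois conjugation can, a phenomenon first found by Serre \cite{Ser}. It follows that the \'etale fundamental group and the cohomology rings with finite coefficients are derived invariants of surfaces (Corollary \ref{coro-etale}).

Two ingredients are borrowed from topology. The classification of Seifert torus fibrations that we use (Proposition \ref{pro-class}) is essentially classical; see Ue \cite{Ue} and Friedman--Morgan \cite{FM}. We include a proof in the form that we need. Also, Hempel \cite{Hem} rescaled Seifert invariants by a unit to obtain non-isomorphic $3$-manifold groups with the same profinite completion. Bridgeland's transforms turn out to perform the four-dimensional version of that operation.

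\subsection{Notation}

A surface is a smooth connected complex projective surface. We write $\kappa(X)$ for its Kodaira dimension and $e(X)$ for its topological Euler number. Equivalences of derived categories are exact and $\CC$-linear.

Two surfaces are \emph{deformation equivalent} if they are joined by a finite chain of smooth proper holomorphic families over connected bases. The intermediate fibres need not be projective. Deformation equivalent surfaces are related by a diffeomorphism that preserves the orientation and the canonical class.

\subsection{A review of Fourier--Mukai partners of surfaces}\label{section-review}

Let $f:X\to C$ be a relatively minimal elliptic surface, and let $\lambda_X$ be the least positive fibre degree of a divisor on $X$. The multiplicity of every fibre divides $\lambda_X$. For $b$ coprime to $\lambda_X$, let $J^b(X)\to C$ be the relatively minimal elliptic surface whose generic fibre is $\Pic^b$ of the generic fibre of $f$. Then $J^1(X)\cong X$ and $J^{b+\lambda_X}(X)\cong J^b(X)$. We use the following results.

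\begin{itemize}
\item[(R1)] The surface $J^b(X)$ is a Fourier--Mukai partner of $X$. It is a fine moduli space of stable sheaves on the fibres of $f$, and a universal sheaf induces the equivalence \cite{Bri}.
\item[(R2)] Let $Y$ be a partner of a surface $X$, with $Y\not\cong X$. Then $X$ and $Y$ are both K3 surfaces, or both are abelian surfaces, or else $\kappa(X)\neq 0$ and $X$ has a relatively minimal elliptic fibration with $Y\cong J^b(X)$ for some $b$ coprime to $\lambda_X$ \cite{BM,Kaw}.
\item[(R3)] If a $\PP^1$-bundle over an elliptic curve has a partner not isomorphic to it, then it is of the form $\PP(\OO\oplus L)$ for a torsion line bundle $L$, and all its partners are of the form $\PP(\OO\oplus L^{i})$ \cite[Theorem 1.1]{Ueh}.
\item[(R4)] Two relatively minimal elliptic surfaces with the same positive Euler number, the same base genus and the same multiplicities of multiple fibres are deformation equivalent \cite[Chapter I]{FM}.
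\end{itemize}

\section{Seifert symbols and Fourier--Mukai partners}

In this section we classify the partners of a surface up to homeomorphism and up to deformation.

\subsection{Outline of strategy}

Call a surface $X$ a \emph{quasi-bundle} if it is minimal, $\kappa(X)=1$ and $e(X)=0$. We proceed as follows.
\begin{itemize}
\item[Step 1.] Reduce to quasi-bundles (Lemma \ref{lemma-reduce}).
\item[Step 2.] Write the fundamental group of a quasi-bundle as an extension of a Fuchsian group by a lattice, and encode the extension class in a symbol (Lemma \ref{lemma-symbol}).
\item[Step 3.] Show that passing from $X$ to $J^b(X)$ multiplies the symbol by $b$ (Proposition \ref{pro-mult}).
\item[Step 4.] Show that the symbol, up to a change of basis of the lattice, determines the topology and is determined by it (Proposition \ref{pro-class}).
\end{itemize}

\begin{lemma}\label{lemma-reduce}
If $X$ is not a quasi-bundle, then every Fourier--Mukai partner $Y$ of $X$ is deformation equivalent to $X$.
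\end{lemma}

\begin{proof}
Any two K3 surfaces are deformation equivalent, as are any two abelian surfaces. By (R2), we may therefore assume that $X$ is a relatively minimal elliptic surface with $\kappa(X)\neq 0$, and that $Y=J^b(X)$.

The surfaces $X$ and $Y$ have the same Jacobian fibration, hence the same base and Euler number. The multiplicity of a fibre is the order of the class of the generic fibre in the corresponding local Weil--Ch\^atelet group. The class for $Y$ is $b$ times the class for $X$, and $b$ is coprime to its order, so the multiplicities agree. If $e(X)>0$, the lemma now follows from (R4).

If $e(X)=0$, then $\kappa(X)=-\infty$, because $X$ is not a quasi-bundle. Since $K_X^2=\chi(\OO_X)=0$, the surface $X$ is a $\PP^1$-bundle over an elliptic curve $B$. By (R3), either $Y\cong X$ or both surfaces deform to $B\times\PP^1$.
\end{proof}

\subsection{Uniformisation of quasi-bundles}\label{section-unif}

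Let $X$ be a quasi-bundle, with elliptic fibration $f:X\to C$ and fibre class $F$. Let $g$ be the genus of $C$, and let $m_x$ be the multiplicity of the fibre over $x\in C$. Since $e(X)=0$, every fibre is a multiple of a smooth curve. The $j$-invariant has no poles, so all non-multiple fibres are isomorphic to one elliptic curve $E=\CC/\Lambda$. We give $\Lambda$ its complex orientation, and put $V=\Lambda\otimes\QQ$. The canonical bundle formula reads
\begin{equation}\label{eq-canonical}
 K_X=\Big(2g-2+\sum_x\big(1-\tfrac1{m_x}\big)\Big)F \quad\text{in } H^2(X,\QQ),
\end{equation}
and the coefficient is positive because $\kappa(X)=1$. Hence the orbifold curve $\orb$ obtained from $C$ by giving each point $x$ the order $m_x$ is a quotient $[\HH/\Gamma]$ of the upper half plane by a cocompact Fuchsian group. We write $\Gamma_x\cong\ZZ/m_x$ for the stabiliser of a point above $x$.

The map $f$ lifts to a smooth family $X\to\orb$ of genus one curves. Its pullback to $\HH$ is isomorphic to $\HH\times E$, because $\HH$ is Stein and contractible. Therefore $X=(\HH\times E)/\Gamma$, for a free action of the form
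\begin{equation}\label{eq-action}
 \gamma\cdot(z,y)=\big(\gamma z,\ \rho(\gamma)y+t_\gamma(\gamma z)\big).
\end{equation}
Here $\rho:\Gamma\to\Aut(E,0)$ is a homomorphism, and $t$ is a $1$-cocycle with values in the group $\Hol(\HH,E)$ of holomorphic maps, on which $\Gamma$ acts by $(\gamma\phi)(z)=\rho(\gamma)\phi(\gamma^{-1}z)$.

An automorphism of the curve $E$ without fixed points is a translation. So $\rho$ is trivial on each $\Gamma_x$, and factors through $\pi_1(C)$. Its image $\mu$ is cyclic of order $n\in\{1,2,3,4,6\}$. Let $\widetilde C\to C$ be the corresponding connected \'etale $\mu$-cover, and let $\LL$ be the local system with fibre $\Lambda$ defined by $\rho$, on $C$ or on $\orb$. Each point of $\widetilde C$ above $x$ gives an isomorphism $\LL_x\cong\Lambda$, which we call a \emph{marking} at $x$. Two markings at $x$ differ by an element of $\mu$.

Let $\partial$ be the connecting map of the exact sequence of $\Gamma$-modules
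\begin{equation}\label{eq-exp}
 0\to\Lambda\to\Hol(\HH,\CC)\to\Hol(\HH,E)\to0,
\end{equation}
and define
\[
 \eps(X)=\partial[t]\in H^2(\Gamma,\Lambda)=H^2(\orb,\LL).
\]
The universal cover of $X$ is $\HH\times\CC$, and $\pi_1(X)$ consists of all lifts of the maps \eqref{eq-action}. So $X$ is aspherical, and $\eps(X)$ is the class of the extension
\begin{equation}\label{eq-extension}
 1\to\Lambda\to\pi_1(X)\to\Gamma\to1.
\end{equation}
The class $\eps(X)$ is torsion. Indeed, the relative Picard variety $\Pic^k_{X/\orb}$ is given by the cocycle $kt$, and it has a section when $k=\lambda_X$.

We also need to build quasi-bundles from such data.

\begin{lemma}\label{lemma-construct}
Let $\Gamma$ be a cocompact Fuchsian group, let $E=\CC/\Lambda$, and let $\rho:\Gamma\to\Aut(E,0)$ be a homomorphism that is trivial on every $\Gamma_x$.
\begin{itemize}
\item[(i)] The action \eqref{eq-action} defined by a cocycle $t$ is free if and only if the restriction of $\partial[t]$ to each $\Gamma_x$ has order $m_x$.
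\item[(ii)] Suppose that $\eps\in H^2(\Gamma,\Lambda)$ is torsion, and that its restriction to each $\Gamma_x$ has order $m_x$. Then $\eps=\partial[\tau]$ for a cocycle $\tau$ with constant values in $V/\Lambda\subset E$, and the corresponding quotient $X_\tau=(\HH\times E)/\Gamma$ is a quasi-bundle.
\end{itemize}
\end{lemma}

\begin{proof}
The group $\Gamma_x$ acts on the fibre above its fixed point through a homomorphism $\Gamma_x\to V/\Lambda$. This homomorphism is the restriction of $\partial[t]$ under the identification $H^2(\Gamma_x,\Lambda)=\Hom(\Gamma_x,V/\Lambda)$. Part (i) follows.

A torsion class vanishes in $H^2(\Gamma,V)$, so it comes from $H^1(\Gamma,V/\Lambda)$. This gives $\tau$. Since $\Gamma$ is finitely generated, $\tau$ takes values in $E[k]$ for some $k$, and the action of $\Gamma$ on $E$ factors through a finite group. Hence $X_\tau$ is a finite quotient of $D\times E$ for a projective curve $D$, and so is projective. It is smooth by (i). Its fibres over $\HH/\Gamma$ are multiples of smooth elliptic curves, so it is a quasi-bundle by \eqref{eq-canonical}.
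\end{proof}

\subsection{The Seifert symbol}

Each point $x$ defines a smooth divisor $B\Gamma_x\subset\orb$, and hence a Gysin map
\[
 i_x:\LL_x=H^0(B\Gamma_x,\LL)\to H^2(\orb,\LL).
\]
After choosing a marking at $x$, we write
\[
 \langle v\rangle_x=i_x(m_xv)\qquad\text{for } v\in m_x^{-1}\Lambda.
\]
Let $\zeta$ be a generator of $\mu$, and put $\Lambda_\mu=\Lambda/(1-\zeta)\Lambda$.

\begin{lemma}\label{lemma-H2}
Let $S\subset C$ be a non-empty finite set containing all points with $m_x>1$, and fix a marking at each point of $S$.
\begin{itemize}
\item[(i)] Every class in $H^2(\orb,\LL)$ has the form $\sum_{x\in S}\langle v_x\rangle_x$. Such a sum is zero if and only if all $v_x$ lie in $\Lambda$ and $\sum v_x\in(1-\zeta)\Lambda$.
\item[(ii)] The restriction of $\sum\langle v_x\rangle_x$ to $\Gamma_x$ is the homomorphism $\Gamma_x\to V/\Lambda$ that sends the rotation through $2\pi/m_x$ to $v_x$, up to a universal sign.
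\item[(iii)] If $n>1$, every class is torsion. If $n=1$, the class $\sum\langle v_x\rangle_x$ is torsion if and only if $\sum v_x=0$. In both cases the torsion subgroup is killed by $n\prod_x m_x$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $H^2(C\setminus S,\LL)=0$, the Gysin sequences of $C$ and of $\orb$ are
\begin{gather*}
 H^1(C\setminus S,\LL)\xrightarrow{(r_x)}\bigoplus_{x\in S}\Lambda\to H^2(C,\LL)\to0,\\
 H^1(C\setminus S,\LL)\xrightarrow{(m_xr_x)}\bigoplus_{x\in S}\Lambda\xrightarrow{(i_x)} H^2(\orb,\LL)\to0.
\end{gather*}
Here $r_x$ is evaluation on a small loop around $x$. The factor $m_x$ appears because the boundary of a uniformising disc covers this loop $m_x$ times. By Poincar\'e duality, $H^2(C,\LL)=\Lambda_\mu$, and the map onto this group is the sum. This gives (i).

The restriction of $i_x(w)$ to $B\Gamma_x$ is $w$ times the Euler class of the normal bundle, and this bundle is given by the standard character of $\Gamma_x$. The classes supported at other points restrict to zero. This gives (ii).

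Put $M=\prod m_x$. By (i), the sums with all $v_x\in\Lambda$ form a subgroup isomorphic to $\Lambda_\mu$, and this subgroup contains $M\cdot H^2(\orb,\LL)$. If $n>1$, then $\Lambda_\mu$ is killed by $n$, since $1+\zeta+\dots+\zeta^{n-1}=0$. If $n=1$, then $\Lambda_\mu=\Lambda$ is torsion-free. Part (iii) follows.
\end{proof}

Consider finite unordered lists $(v_1,\dots,v_r)$ of vectors of $V$, and the following moves:
\begin{itemize}
\item[(M1)] insert or delete an entry equal to $0$;
\item[(M2)] multiply one entry by an element of $\mu$;
\item[(M3)] replace two entries $v,v'$ by $v+w,\ v'-w$, where $w\in\Lambda$.
\end{itemize}
A \emph{symbol} is an equivalence class of lists under these moves. We say that a list \emph{represents} $X$ if
\begin{equation}\label{eq-represent}
 \eps(X)=\sum_{i=1}^r\langle v_i\rangle_{x_i}
\end{equation}
for some distinct marked points $x_1,\dots,x_r$ that include all points with $m_x>1$. By Lemmas \ref{lemma-construct}(i) and \ref{lemma-H2}(ii), the order of $v_i$ in $V/\Lambda$ is then exactly $m_{x_i}$.

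\begin{lemma}\label{lemma-symbol}
The lists that represent $X$ form exactly one symbol.
\end{lemma}

\begin{proof}
Representing lists exist by Lemma \ref{lemma-H2}(i). Each move takes a representing list to another one: (M1) adds or removes a point with $m_x=1$, (M2) changes a marking, and (M3) leaves the sum \eqref{eq-represent} unchanged.

Conversely, take two representing lists. Using (M1) and (M2), we may assume that they involve the same points and markings. By Lemma \ref{lemma-H2}(i), they then differ by a list of vectors of $\Lambda$ with sum $(1-\zeta)w$, for some $w\in\Lambda$. By (M3), we may assume that they differ in a single entry, by $(1-\zeta)w$. This change is achieved by inserting two entries $w$ and $-w$, multiplying the second by $\zeta$, and absorbing both into the given entry by (M3) and (M1).
\end{proof}

We call this symbol the \emph{Seifert symbol} of $X$, and denote it by $s(X)$. Multiplying all entries by an integer $b$ respects the moves, so $b\cdot s(X)$ is a well-defined symbol.

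\subsection{Symbols of partners, and the classification}

\begin{pro}\label{pro-mult}
Let $X$ be a quasi-bundle, and let $b$ be coprime to $\lambda_X$. Then $J^b(X)$ is a quasi-bundle with the same $\Gamma$, $E$ and $\rho$ as $X$, and
\[
 \eps(J^b(X))=b\cdot\eps(X),\qquad s(J^b(X))=b\cdot s(X).
\]
\end{pro}

\begin{proof}
Let $X_b$ be the quotient of $\HH\times E$ by the action \eqref{eq-action} with $t$ replaced by $bt$. Since $b$ is coprime to every $m_x$, this action is free by Lemma \ref{lemma-construct}(i). The map $(z,y)\mapsto(z,by)$ descends to a finite \'etale map $X\to X_b$ over $C$. Hence $X_b$ is projective, and it is a quasi-bundle with $\eps(X_b)=b\cdot\eps(X)$.

There is also a dominant rational map $X\dashrightarrow J^b(X)$, which sends a point $P$ of a general fibre to the line bundle $\OO(bP)$ on that fibre. On a general fibre of $f$, both maps are the quotient by the translations of order dividing $b$. So $X_b$ and $J^b(X)$ are birational over $C$. Both are relatively minimal, and therefore they are isomorphic.
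\end{proof}

For a second quasi-bundle $X'$, we denote the corresponding data by $g'$, $\Gamma'$, $\Lambda'$, $\mu'$, and so on. An isomorphism $u:\Lambda\to\Lambda'$ is \emph{admissible} if $u\mu u^{-1}=\mu'$. An admissible isomorphism takes symbols to symbols.

\begin{pro}[cf.\ \cite{Ue,FM}]\label{pro-class}
Let $X$ and $X'$ be quasi-bundles.
\begin{itemize}
\item[(i)] They are deformation equivalent if and only if $g=g'$ and $u(s(X))=s(X')$ for some orientation-preserving admissible $u$.
\item[(ii)] They have isomorphic fundamental groups if and only if $g=g'$ and $u(s(X))=s(X')$ for some admissible $u$. In that case they are diffeomorphic.
\end{itemize}
\end{pro}

\begin{proof}
Steps 1 and 2 show that the conditions are necessary, and Steps 3 to 5 that they are sufficient.

\medskip
\noindent\textit{Step 1.} Let $\phi:\pi_1(X)\to\pi_1(X')$ be an isomorphism. A cocompact Fuchsian group has no non-trivial abelian normal subgroup, so $\Lambda$ is the largest abelian normal subgroup of $\pi_1(X)$. Hence $\phi$ induces isomorphisms $u:\Lambda\to\Lambda'$ and $\bar\phi:\Gamma\to\Gamma'$. They intertwine $\rho$ and $\rho'$, so $u$ is admissible, and they take $\eps(X)$ to $\eps(X')$ by \eqref{eq-extension}.

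Every isomorphism of cocompact Fuchsian groups is induced by a homeomorphism of $\HH$ \cite{Mac}. Thus $\bar\phi$ comes from a homeomorphism of orbifolds $h:\orb\to\orb'$, and $g=g'$. The pair $(h,u)$ takes markings to markings. It takes $\langle v\rangle_x$ to $\langle\delta u(v)\rangle_{h(x)}$, where $\delta=1$ if $h$ preserves orientation and $\delta=-1$ otherwise. So the admissible map $\delta u$ takes $s(X)$ to $s(X')$.

\medskip
\noindent\textit{Step 2.} Suppose that $X$ and $X'$ are deformation equivalent. In Step 1, take $\phi$ to be induced by a diffeomorphism that preserves the orientation and the canonical class. The orientation class in $H^2(\Gamma,\QQ)$ pulls back to a positive multiple of $F$, which is non-zero because $X$ is projective. By \eqref{eq-canonical}, it follows that $h$ preserves orientation. The extension \eqref{eq-extension} gives
\[
 H^4(X,\QQ)=H^2(\Gamma,\QQ)\otimes H^2(\Lambda,\QQ),
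\]
and the orientation of $X$ is the product of those of the base and the fibre. Therefore $u$ preserves orientation as well.

\medskip
\noindent\textit{Step 3.} Now suppose that $g=g'$ and that $u$ is as in (i). Use $u$ to identify $(\Lambda,\mu)$ with $(\Lambda',\mu')$. By Lemma \ref{lemma-symbol}, a single list $(v_1,\dots,v_r)$ represents both surfaces. Let the markings be given by points $\tilde x_i\in\widetilde C$ and $\tilde x_i'\in\widetilde C'$.

The group $\operatorname{Sp}_{2g}(\ZZ)$ acts transitively on the surjections $H_1(C,\ZZ)\to\mu$, and its elements are induced by diffeomorphisms. So there is an orientation-preserving diffeomorphism $h:C\to C'$ with a $\mu$-equivariant lift $\tilde h:\widetilde C\to\widetilde C'$. Since $\widetilde C'$ is connected, so is the space of $r$-tuples of its points with distinct images in $C'$. After an isotopy, we may therefore assume that $\tilde h(\tilde x_i)=\tilde x_i'$ for all $i$, and that $h$ is holomorphic near each $x_i$. The orders at $x_i$ and $x_i'$ both equal the order of $v_i$ in $V/\Lambda$, so $h$ is a diffeomorphism of orbifolds. By \eqref{eq-represent}, it identifies $(\Gamma,\rho,\eps(X))$ with $(\Gamma',\rho',\eps(X'))$.

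\medskip
\noindent\textit{Step 4.} Choose a cocycle $\tau$ with values in $V/\Lambda$ such that $\partial[\tau]=\eps(X)$. By \eqref{eq-exp}, the cocycle $t-\tau$ is cohomologous to the image of a cocycle $c$ with values in $\Hol(\HH,\CC)$. The cocycles $\tau+ac$, for $a\in\CC$, define free actions by Lemma \ref{lemma-construct}(i). Their quotients form a smooth proper family that joins $X_\tau$ to $X$. In the same way, $X'$ is deformation equivalent to the surface $X'_\tau$ built from the same $\tau$ and the complex structures of $\orb'$ and $E'$.

The surfaces $X_\tau$ and $X'_\tau$ differ only in the marked complex structure of the oriented orbifold, and in the $\mu$-invariant complex structure of the oriented plane $\Lambda\otimes\RR$. The first varies in the Teichm\"uller space of $\Gamma$, which is connected and carries a $\Gamma$-equivariant holomorphic family of discs \cite{Bers}. The second varies in $\HH$ if $n\leq2$, and is unique if $n\geq3$. The action defined by $\rho$ and $\tau$ extends over these parameter spaces, and the quotient family joins $X_\tau$ to $X'_\tau$. This proves (i).

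\medskip
\noindent\textit{Step 5.} Finally, suppose that $g=g'$ and $u(s(X))=s(X')$ for an orientation-reversing admissible $u$. The complex conjugate surface $\overline X$ is the same fibred manifold as $X$, with the orientations of base and fibre reversed. Its symbol is $-s(X)$, on the lattice $\Lambda$ with the opposite orientation. Applying (i) to $-u$, we see that $X'$ is deformation equivalent to $\overline X$. So $X'$ is diffeomorphic to $X$, which completes the proof of (ii).
\end{proof}

For a quasi-bundle $X$, let $\NN$ be the normaliser of $\mu$ in $\GL(\Lambda)$, and let $\NN^+=\NN\cap\SL(\Lambda)$. If $n\leq 2$, these groups are $\GL(\Lambda)$ and $\SL(\Lambda)$. If $n\geq3$, then $\NN^+=\Aut(E,0)$, and $\NN$ is dihedral of order $8$ or $12$.

\begin{theorem}\label{thm-main}
Let $X$ be a smooth complex projective surface. If $X$ is not a quasi-bundle, then all its Fourier--Mukai partners are deformation equivalent to $X$.

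If $X$ is a quasi-bundle, then its partners are the surfaces $J^b(X)$ with $b$ coprime to $\lambda_X$. For $b$ and $c$ coprime to $\lambda_X$, the following are equivalent:
\begin{itemize}
\item[(a)] $J^b(X)$ and $J^c(X)$ have isomorphic fundamental groups;
\item[(b)] they are homeomorphic;
\item[(c)] they are diffeomorphic;
\item[(d)] $u(b\cdot s(X))=c\cdot s(X)$ for some $u\in\NN$.
\end{itemize}
They are deformation equivalent if and only if {\rm(d)} holds with $u\in\NN^+$.
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{lemma-reduce}, and the list of partners is given by (R1) and (R2). The rest follows from Propositions \ref{pro-mult} and \ref{pro-class}.
\end{proof}

\section{Application 1: partners with different topology}

We now make Theorem \ref{thm-main} explicit when the monodromy is trivial, and use it to construct examples.

\subsection{Quasi-bundles with trivial monodromy}

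Let $X$ be a quasi-bundle with $n=1$. By Lemma \ref{lemma-H2}(iii), a list representing $X$ has sum zero. Two lists with sum zero are equivalent if and only if their non-zero images in $V/\Lambda$ agree, counted with multiplicity. We may therefore view $s(X)$ as an unordered list
\[
 (\bar v_1,\dots,\bar v_r),\qquad 0\neq\bar v_i\in V/\Lambda,\qquad \textstyle\sum\bar v_i=0,
\]
with one entry for each multiple fibre.

Let $G\subset V/\Lambda$ be the subgroup generated by the $\bar v_i$, and write $G\cong\ZZ/d\times\ZZ/d'$ with $d\mid d'$. An automorphism $\phi$ of $G$ acts on $\bigwedge^2G\cong\ZZ/d$, and so has a determinant in $(\ZZ/d)^\times$. Define the subgroup
\[
 \Delta=\{\det\phi:\phi\in\Aut(G)\text{ preserves the list }(\bar v_1,\dots,\bar v_r)\}\subset(\ZZ/d)^\times.
\]

\begin{lemma}\label{lemma-det}
An automorphism $\phi$ of $G$ is induced by an element of $\SL(\Lambda)$ if and only if $\det\phi=1$. It is induced by an element of $\GL(\Lambda)$ if and only if $\det\phi=\pm1$.
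\end{lemma}

\begin{proof}
Let $\Lambda_G\subset V$ be the preimage of $G$. Choose a basis $f_1,f_2$ of $\Lambda_G$ such that $df_1,d'f_2$ is a basis of $\Lambda$. An element of $\GL(\Lambda)$ that preserves $G$ acts on $\Lambda_G$ with the same determinant. So the conditions are necessary.

Suppose that $\det\phi=1$, and represent $\phi$ by
\[
 f_1\mapsto a_{11}f_1+a_{21}f_2,\qquad f_2\mapsto a_{12}f_1+a_{22}f_2
\]
with integers $a_{ij}$. Then $d'\mid da_{21}$. Also $\gcd(a_{21},a_{22},d')=1$, because $\phi$ is surjective. We are free to change $a_{11}$ and $a_{12}$ by multiples of $d$, and in this way we can arrange that $\det(a_{ij})\equiv1\pmod{d'}$. Now lift the matrix from $\SL_2(\ZZ/d')$ to $\SL_2(\ZZ)$. The lift maps $\Lambda$ into $\Lambda$ and has determinant $1$, so it lies in $\SL(\Lambda)$, and it induces $\phi$.

If $\det\phi=-1$, first compose $\phi$ with the map $f_1\mapsto f_1$, $f_2\mapsto-f_2$.
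\end{proof}

\begin{theorem}\label{thm-det}
Let $X$ be a quasi-bundle with trivial monodromy, and let $b$ and $c$ be coprime to $\lambda_X$.
\begin{itemize}
\item[(i)] The partners $J^b(X)$ and $J^c(X)$ are deformation equivalent if and only if $(b/c)^2\in\Delta$.
\item[(ii)] They have isomorphic fundamental groups, or equivalently are diffeomorphic, if and only if $(b/c)^2\in\pm\Delta$.
\end{itemize}
In particular, if $G$ is cyclic, then all partners of $X$ are deformation equivalent.
\end{theorem}

\begin{proof}
The exponent of $G$ divides $\lambda_X$, so $b$ and $c$ act invertibly on $G$. The lists $(b\bar v_i)$ and $(c\bar v_i)$ both generate $G$. Hence any $u\in\GL(\Lambda)$ that takes the first list to the second restricts to an automorphism of $G$. An automorphism $\phi$ of $G$ takes the first list to the second if and only if $(b/c)\phi$ preserves $(\bar v_i)$. Since $\det((b/c)\phi)=(b/c)^2\det\phi$, the result follows from Lemma \ref{lemma-det} and Theorem \ref{thm-main}.
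\end{proof}

\subsection{Examples}

Let $\ell\geq5$ be a prime, and let $E=\CC/\Lambda$ be any elliptic curve. Fix a basis $w_1,w_2$ of $\Lambda$, and let $e_1,e_2\in E[\ell]$ be the classes of $w_1/\ell$ and $w_2/\ell$. Given $r\geq3$ non-zero points $\bar v_i\in E[\ell]$ with sum zero, consider the Fuchsian group
\[
 \Gamma=\langle\gamma_1,\dots,\gamma_r\mid\gamma_1^\ell=\dots=\gamma_r^\ell=\gamma_1\cdots\gamma_r=1\rangle
\]
and the homomorphism $\tau:\Gamma\to E[\ell]$ with $\tau(\gamma_i)=\bar v_i$. Then $X_\tau$ is a quasi-bundle over $\PP^1$ with trivial monodromy. By Lemma \ref{lemma-H2}(ii), its symbol is $(\bar v_1,\dots,\bar v_r)$, up to a sign that plays no role. The image of $\HH\times\{0\}$ is a multisection of degree dividing $\ell^2$. So every $b$ prime to $\ell$ is coprime to $\lambda_{X_\tau}$, and the proof of Proposition \ref{pro-mult} gives $J^b(X_\tau)\cong X_{b\tau}$.

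\begin{coro}\label{coro-fermat}
Let $\ell\geq7$ be a prime with $\ell\equiv3\pmod4$, and let $\tau$ be given by the list $(e_1,e_2,-e_1-e_2)$. Then the surfaces
\[
 X_{b\tau},\qquad 1\leq b\leq(\ell-1)/2,
\]
have equivalent derived categories and pairwise non-isomorphic fundamental groups. In particular, the number of homotopy types among the Fourier--Mukai partners of a surface can be arbitrarily large.
\end{coro}

\begin{proof}
The surfaces are partners by (R1). Here $G=E[\ell]$ and $d=\ell$. The automorphisms of $G$ that preserve the list form the symmetric group on its three entries, and the determinant is the sign character. So $\Delta=\{\pm1\}$. Since $-1$ is not a square modulo $\ell$, we have $(b/c)^2=\pm1$ only when $b\equiv\pm c\pmod\ell$. Now apply Theorem \ref{thm-det}(ii).
\end{proof}

\begin{remark}
In Corollary \ref{coro-fermat}, the curve $D=\HH/\ker\tau$ is the Fermat curve of degree $\ell$, and each $X_{b\tau}$ is a free quotient of $D\times E$ by $(\ZZ/\ell)^2$. Its fundamental group is
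\[
 \big\langle\, g_1,g_2,w_1,w_2\ \big|\ w_1,w_2\text{ central},\ \ g_1^\ell=w_1^b,\ \ g_2^\ell=w_2^b,\ \ (g_1g_2)^\ell=(w_1w_2)^b\,\big\rangle.
\]
The invariant that separates these groups can be seen directly. The centre is $\Lambda$, the abelianisation is $\ell^{-1}\Lambda$, and the three multiple fibres give three elements of $\ell^{-1}\Lambda/\Lambda$. Any two of them have determinant $\pm b^2$ with respect to any basis of $\Lambda$. The first case is $\ell=7$, with three different groups.
\end{remark}

\begin{coro}\label{coro-diffeo}
There exist derived equivalent surfaces that are diffeomorphic but not deformation equivalent.
\end{coro}

\begin{proof}
Take $\ell=5$, and let $\tau$ be given by the list $(e_1,e_1,e_2,e_2,e_2,-2e_1-3e_2)$. Its three distinct entries occur with distinct multiplicities, so only the identity of $E[5]$ preserves it, and $\Delta=\{1\}$. Since $2^2\equiv-1\pmod5$, Theorem \ref{thm-det} shows that $X_\tau$ and $X_{2\tau}$ are diffeomorphic and not deformation equivalent.
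\end{proof}

\begin{remark}
With non-trivial monodromy, a single multiple fibre can change the fundamental group. Take $g=1$, $n=6$, $\Lambda=\ZZ[e^{2\pi i/3}]$, and one point $x$ with $m_x=5$. By Lemmas \ref{lemma-construct} and \ref{lemma-H2}, there is a quasi-bundle $X$ with $\eps(X)=\langle1/5\rangle_x$. The moves preserve the $\mu$-orbits of the non-zero entries in $V/\Lambda$, and $2/5$ is not in the $\NN$-orbit of $1/5$ modulo $\Lambda$. So $\pi_1(J^b(X))\not\cong\pi_1(X)$ whenever $b$ is coprime to $\lambda_X$ and $b\equiv2\pmod5$.
\end{remark}

\section{Application 2: partners and Galois conjugates}

For a field automorphism $\sigma$ of $\CC$, let $X^\sigma$ denote the base change of $X$ along $\sigma$. In this section we show that every topological type found above is also that of a conjugate of $X$.

\begin{theorem}\label{thm-galois}
Let $Y$ be a Fourier--Mukai partner of a smooth complex projective surface $X$. Then $Y$ is deformation equivalent to $X^\sigma$ for some $\sigma\in\Aut(\CC)$.
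\end{theorem}

\begin{proof}
If $X$ is not a quasi-bundle, we take $\sigma$ to be the identity. So assume that $X$ is a quasi-bundle and that $Y=J^b(X)$. Put $N=n\prod_xm_x$. After adding a multiple of $\lambda_X$ to $b$, we may assume that $b$ is coprime to $N$. Fix an expression $\eps(X)=\sum_i\langle v_i\rangle_{x_i}$ as in \eqref{eq-represent}, and write $m_i=m_{x_i}$.

\medskip
\noindent\textit{Step 1.} We describe $\eps(X)$ modulo $N$ algebraically. The orbifold $\orb$ is an algebraic root stack over $C$. The family $X\to\orb$ is a torsor under the pullback of the elliptic scheme $J=(\widetilde C\times E)/\mu$, and so defines a class $\alpha\in H^1_{\text{\'et}}(\orb,J)$. The map $v\mapsto\exp(v/N)$ gives a morphism from the exponential sequence $0\to\LL\to\operatorname{Lie}J\to J\to0$ to the Kummer sequence $0\to J[N]\to J\to J\to0$. Hence the image of $\alpha$ in
\[
 H^2_{\text{\'et}}(\orb,J[N])=H^2(\orb,\LL/N)
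\]
is the reduction of $\eps(X)$. Likewise, the reduction of $i_x$ is the \'etale Gysin map
\[
 J_x[N](-1)\to H^2_{\text{\'et}}(\orb,J[N]),
\]
where the Tate twist is trivialised by the root of unity $e^{2\pi i/N}$.

Apart from this trivialisation, all these constructions commute with $\sigma$. The surface $X^\sigma$ is a quasi-bundle with fibre $E^\sigma=\CC/\Lambda^\sigma$, and with the same $g$, $n$ and multiplicities as $X$. Conjugation takes markings to markings, because markings are points of $\widetilde C$. Let $\chi(\sigma)\in(\ZZ/N)^\times$ be the cyclotomic character, and define
\[
 \theta_\sigma=\chi(\sigma)^{-1}\sigma:\ \Lambda/N=E[N]\longrightarrow E^\sigma[N]=\Lambda^\sigma/N.
\]
This is the map induced by $\sigma$ on $E[N](-1)$. We conclude that
\begin{equation}\label{eq-conj}
 \eps(X^\sigma)=\sum_i i_{\sigma(x_i)}\big(\theta_\sigma(m_iv_i)\big)\quad\text{in }H^2(\orb^\sigma,\LL^\sigma/N).
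\end{equation}

\medskip
\noindent\textit{Step 2.} We find $\sigma$ and an orientation-preserving admissible $u:\Lambda\to\Lambda^\sigma$ such that
\begin{equation}\label{eq-theta}
 \theta_\sigma\equiv b\,u\pmod N.
\end{equation}
The Weil pairing is compatible with $\sigma$. So the map $\sigma:E[N]\to E^\sigma[N]$ has determinant $\chi(\sigma)$ with respect to oriented bases of the two lattices, and $\det\theta_\sigma=\chi(\sigma)^{-1}$.

Suppose that $n\leq2$. Choose $\sigma$ with $\chi(\sigma)=b^{-2}$. Then $b^{-1}\theta_\sigma$ has determinant $1$, so it lifts to an orientation-preserving isomorphism $u$. This isomorphism is admissible because $\mu\subset\{\pm1\}$.

Suppose that $n\geq3$. Then $E$ has complex multiplication by $R=\ZZ[i]$ or $R=\ZZ[e^{2\pi i/3}]$, and has a model over the fraction field $K$ of $R$. The group $\Aut(\CC/K)$ acts on $E[N]$ through $(R/N)^\times$. By the theory of complex multiplication, the induced map to the quotient of $(R/N)^\times$ by the image of $R^\times$ is surjective: this quotient is the Galois group of the ray class field of conductor $N$ \cite[Chapter II, \S5]{Sil}. So some $\sigma\in\Aut(\CC/K)$ acts on $E[N]$ as $b^{-1}u$, with $u\in R^\times$. Then $E^\sigma=E$ and $\chi(\sigma)=b^{-2}$, which gives $\theta_\sigma=bu$. The unit $u$ preserves orientation and commutes with $\mu$.

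\medskip
\noindent\textit{Step 3.} With $\sigma$ and $u$ as in Step 2, consider the class
\[
 \eta=\eps(X^\sigma)-\sum_i\langle b\,u(v_i)\rangle_{\sigma(x_i)}\in H^2(\orb^\sigma,\LL^\sigma).
\]
By \eqref{eq-conj} and \eqref{eq-theta}, we have $\eta=N\eta'$ for some class $\eta'$. Both terms in the definition of $\eta$ are torsion; for the sum, this follows from Lemma \ref{lemma-H2}(iii), since $\sum v_i=0$ when $n=1$. Hence $\eta'$ is torsion. By Lemma \ref{lemma-H2}(iii) again, $\eta=N\eta'=0$.

Thus $s(X^\sigma)=u(b\cdot s(X))$, and this equals $u(s(Y))$ by Proposition \ref{pro-mult}. By Proposition \ref{pro-class}(i), the surfaces $Y$ and $X^\sigma$ are deformation equivalent.
\end{proof}

\begin{coro}\label{coro-etale}
Derived equivalent smooth complex projective surfaces have isomorphic \'etale fundamental groups, and isomorphic cohomology rings with coefficients in $\ZZ/k$ for every $k\geq1$.
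\end{coro}

\begin{proof}
By the comparison theorems, these invariants depend only on the underlying topological space, so they are preserved by deformation. They also depend only on the underlying scheme, so they are preserved by conjugation. Now apply Theorem \ref{thm-galois}.
\end{proof}

\begin{remark}
Corollary \ref{coro-fermat} shows that $\sigma$ cannot be omitted from Theorem \ref{thm-galois}. The restriction to surfaces is also necessary. The threefolds in \cite{Sch} have finite fundamental groups of different orders, so Theorem \ref{thm-galois} and Corollary \ref{coro-etale} both fail in dimension three.
\end{remark}

\end{document}
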